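\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\law}{\xrightarrow[R\to\infty]{\mathrm{Law}}}

\title{A short proof of the central limit theorem for estimating\\
the hyperuniformity exponent}
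\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mastrilli, B{\l}aszczyszyn and Lavancier estimate the hyperuniformity
exponent $\alpha$ of a point process on $\R^d$ from its wavelet transforms at
several scales. Their analysis rests on a multivariate central limit theorem,
valid under Brillinger mixing for all $\alpha<d$. We give a short,
self-contained proof of this theorem under the same hypotheses. The covariance
comes from one application of dominated convergence. The theorem of
Marcinkiewicz, which the original proof quotes for its decisive step, is not
assumed. Its role is taken by the inequality $|\E Q^2|\le\E|Q|^2$, applied to
a polynomial $Q$ in the statistic. The consistency of the estimator, its limit
law and asymptotic confidence intervals then follow in a paragraph each.
\end{abstract}

\section{Introduction}

A stationary point process $\Phi$ on $\R^d$ is hyperuniform when the number of
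its points in a large ball has a variance of smaller order than the volume.
The term is due to Torquato and Stillinger~\cite{TS}, and the mathematical
theory is surveyed in~\cite{LR}. The strength of the phenomenon is measured by
the exponent $\alpha$ in the power law $S(k)\sim t|k|^\alpha$ obeyed by the
structure factor at low frequency.

Mastrilli, B{\l}aszczyszyn and Lavancier~\cite{MBL} showed how to estimate
$\alpha$ from a single sample observed in $[-R,R]^d$. They use the sums of
$f_i(x/R^j)$ over the observed points $x$, for finitely many tapers $f_i$ and
scales $j\in(0,1)$. Their main theorem \cite[Theorem~3.9]{MBL} states that
these sums, multiplied by $R^{(\alpha-d)j/2}$, are asymptotically jointly
Gaussian when $\Phi$ is Brillinger mixing and $\alpha<d$. The purpose of this
paper is to give a simpler proof of that theorem, in its full generality.

\smallskip

The difficulty is that mixing bounds the cumulants by the volume, whereas a
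hyperuniform variance is much smaller than the volume. After normalization,
this bound only disposes of the cumulants of large order. The proof
in~\cite{MBL} deals with the others by quoting a criterion of
Janson~\cite{Janson}, in the form given by Soshnikov
\cite[Lemma~3]{Soshnikov}. Behind this criterion are three further steps. One
extracts a limit law with finitely many nonzero cumulants, shows that its
characteristic function is the exponential of a polynomial, and applies the
theorem of Marcinkiewicz~\cite{Marcinkiewicz}; see \cite{Forre} for a recent
account of the last two steps. Later limit theorems for hyperuniform processes
\cite{KY,JS,LR} also proceed by cumulants, and \cite{KY} again concludes with
a variant of Marcinkiewicz's theorem.

We keep the method of cumulants and simplify its two substantial steps.
\begin{itemize}
\item \emph{The cumulants of intermediate order.} We apply the inequality
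$|\E Q^2|\le\E|Q|^2$ to a Taylor polynomial of the exponential and compare
leading coefficients (Lemma~\ref{lem:positivity}). This involves only moments.
No auxiliary limit law is constructed, no exponential moment is needed, and no
result on characteristic functions is quoted.
\item \emph{The mean and the covariance.} We discard the observation window
once, in $L^2(\Pp)$, and then apply dominated convergence to an exact formula
(Lemma~\ref{lem:second}). This replaces the three remainder estimates of
\cite[Lemma~5.1]{MBL} and the separate computation of the mean.
\end{itemize}
The complete proof is Section~\ref{sec:proof-clt}. Its external inputs are the
Campbell formulas~\eqref{eq:campbell}, the Cram\'er--Wold device and the
method of moments for the normal law. The same exact formula also gives the
confidence intervals, without the eigenvalue and quantile estimates of
\cite[Lemmas~5.5--5.7]{MBL}.

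\smallskip

The underlying ideas have a history, and we claim only the simplified proof.
The overall plan and the cumulant bound of Lemma~\ref{lem:volume} are those
of~\cite{MBL}. As a statement, Lemma~\ref{lem:positivity} is a form of
Janson's criterion, and the rescaling that opens its proof
follows~\cite{Janson}. Inequality~\eqref{eq:ridge} is the ridge inequality,
the classical tool for Marcinkiewicz's theorem \cite[Chapter~7]{Lukacs}; here
we obtain it from moments alone. That positivity is the operative property was
stressed, for quantum fields, by Robinson~\cite{Robinson} and by Baumann and
Hegerfeldt~\cite{BH}.

\smallskip

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:results} states
the central limit theorem and its statistical consequences, and
Section~\ref{sec:proofs} proves them. The Appendix recalls the definition of
Brillinger mixing. Statement numbers in~\cite{MBL} refer to its arXiv version
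of July 2024.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}

Test functions are real-valued. We write $\mathcal S(\R^d)$ for the Schwartz
space, $|W|$ for the volume of $W\subset\R^d$, and
\[
\F[f](k)=(2\pi)^{-d/2}\int_{\R^d}f(x)\,e^{\mathbf i k\cdot x}\,dx .
\]
If a real random variable $X$ has moments of all orders, its cumulants
$\kappa_m(X)$ are defined by the identity of formal power series
\begin{equation}\label{eq:cumulants}
\sum_{k\ge0}\E[X^k]\frac{z^k}{k!}
=\exp\Big(\sum_{m\ge1}\kappa_m(X)\frac{z^m}{m!}\Big).
\end{equation}
Thus $\kappa_1$ is the mean, $\kappa_2$ is the variance,
$\kappa_m(cX)=c^m\kappa_m(X)$, and each moment is a fixed polynomial in
finitely many cumulants.

\subsection{Hyperuniform point processes}

The following assumption gathers the standing hypotheses of~\cite{MBL}. It is
in force throughout.

\begin{assumption}\label{ass}
The point process $\Phi$ is simple and stationary, with intensity $1$. It has
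a pair correlation function $g$ with $g-1\in L^1(\R^d)$. For some $t>0$ and
$\alpha\ge0$, its structure factor satisfies
\[
S(k):=1+\int_{\R^d}(g(x)-1)\,e^{-\mathbf i k\cdot x}\,dx
\;\sim\;t|k|^\alpha\qquad\text{as }k\to0 .
\]
\end{assumption}

Write $\Phi(u)=\sum_{x\in\Phi}u(x)$. For $u,v\in L^1(\R^d)\cap L^2(\R^d)$, the
Campbell formulas and Plancherel's theorem give (see \cite[Chapter~8]{DVJ})
\begin{equation}\label{eq:campbell}
\E\,\Phi(u)=\int u,\qquad
\Cov[\Phi(u),\Phi(v)]=\int\F[u](k)\,\overline{\F[v](k)}\,S(k)\,dk .
\end{equation}
The function $S$ is nonnegative and bounded. Together with its behaviour at
the origin, this provides a constant $C_S$ such that
\begin{equation}\label{eq:domination}
0\le S(k)\le C_S|k|^\alpha\qquad\text{for all }k\neq0 .
\end{equation}

\section{Wavelet transforms and the estimation of
\texorpdfstring{$\alpha$}{alpha}}\label{sec:results}

Fix a finite set of scales $J\subset(0,1)$ and a finite family $(f_i)_{i\in I}$
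in $\mathcal S(\R^d)$ with $\int f_i=0$. For $R>1$, let $W_R=[-R,R]^d$.

\subsection{Truncated wavelet transforms of point processes}

\begin{definition}
The truncated wavelet transforms of $\Phi$, and their normalized versions, are
\[
T_j(f_i,R)=\sum_{x\in\Phi\cap W_R}f_i(x/R^j),\qquad
Y_R(i,j)=R^{\frac{\alpha-d}{2}j}\,T_j(f_i,R).
\]
We regard $Y_R$ as a random vector in $\R^{I\times J}$.
\end{definition}

Let $N$ be a centered Gaussian vector in $\R^{I\times J}$, possibly
degenerate, with covariance matrix
\begin{equation}\label{eq:Sigma}
\Sigma_{(i_1,j_1),(i_2,j_2)}=\mathbf 1_{j_1=j_2}
\int\F[f_{i_1}](k)\,\overline{\F[f_{i_2}](k)}\,|k|^\alpha\,dk .
\end{equation}
The main result is the following. It is proved in
Section~\ref{sec:proof-clt}.

\begin{theorem}[{\cite[Theorem~3.9]{MBL}}]\label{thm:clt}
Let $\Phi$ satisfy Assumption~\ref{ass} with $\alpha<d$, and be Brillinger
mixing. Then
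\[
Y_R\law\sqrt t\,N .
\]
\end{theorem}

\subsection{The estimator and its asymptotic properties}

For the statistical statements, suppose that some $f_i$ is not identically
zero, and fix real weights with $\sum_{j\in J}w_j=0$ and
$\sum_{j\in J}jw_j=1$.

\begin{definition}
The multi-scale, multi-taper estimator of~\cite{MBL} is
\[
\widehat\alpha=d-\sum_{j\in J}\frac{w_j}{\log R}
\log\Big(\sum_{i\in I}T_j(f_i,R)^2\Big)
\]
when all the inner sums are positive. We set $\widehat\alpha=0$ otherwise.
\end{definition}

On the open set
$\mathcal O=\{y\in\R^{I\times J}:\sum_i y(i,j)^2>0\text{ for all }j\}$, define
the continuous function
\[
H(y)=\sum_{j\in J}w_j\log\Big(\sum_{i\in I}y(i,j)^2\Big),
\]
and let $H=0$ elsewhere. The two conditions on the weights give $H(cy)=H(y)$
for $c>0$, and
\begin{equation}\label{eq:error}
\log(R)\,(\alpha-\widehat\alpha)=H(Y_R)
\qquad\text{on the event }\{Y_R\in\mathcal O\}.
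\end{equation}
The next two results are proved in Section~\ref{sec:proof-asymp}. The first
needs neither mixing nor the restriction $\alpha<d$.

\begin{theorem}[{see \cite[Theorem~3.8]{MBL}}]\label{thm:consistency}
Suppose that for each $j\in J$ there is $i\in I$ such that $Y_R(i,j)$
converges in law to a variable with no atom at $0$. Then
$\widehat\alpha-\alpha=O_\Pp(1/\log R)$. In particular,
$\widehat\alpha\to\alpha$ in probability.
\end{theorem}

\begin{corollary}[{see \cite[Corollary~3.10]{MBL}}]\label{cor:law}
Under the hypotheses of Theorem~\ref{thm:clt},
\[
\log(R)\,(\alpha-\widehat\alpha)\law Z:=H(N).
\]
\end{corollary}

\subsection{Confidence intervals}

For $\beta\ge0$, let $N_{R,\beta}$ be a centered Gaussian vector whose
covariance is the real Gram matrix
\[
\Sigma_R(\beta)_{(i_1,j_1),(i_2,j_2)}=R^{\frac{d+\beta}{2}(j_1+j_2)}
\int\F[f_{i_1}](R^{j_1}k)\,\overline{\F[f_{i_2}](R^{j_2}k)}\,|k|^\beta\,dk .
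\]
Let $q_R(p,\beta)$ be the $p$-quantile of $H(N_{R,\beta})$, and put
$\widehat\alpha_+=\max(\widehat\alpha,0)$. The following is proved in
Section~\ref{sec:proof-ci}.

\begin{proposition}[{see \cite[Proposition~3.14]{MBL}}]\label{prop:ci}
Under the hypotheses of Theorem~\ref{thm:clt}, for every $\theta\in(0,1)$,
\[
\Pp\Big(\widehat\alpha+\frac{q_R(\theta/2,\widehat\alpha_+)}{\log R}
\le\alpha\le
\widehat\alpha+\frac{q_R(1-\theta/2,\widehat\alpha_+)}{\log R}\Big)
\xrightarrow[R\to\infty]{}1-\theta .
\]
\end{proposition}

\begin{remark}
In \cite[Corollary~3.10 and Proposition~3.14]{MBL}, the variable $Z$ is used
as the limit of $\log(R)(\widehat\alpha-\alpha)$. By \eqref{eq:error}, this
sign must be reversed for general weights. It makes no asymptotic difference
when $Z$ is symmetric, as it is for the least-squares weights on equally
spaced scales used in the simulations of~\cite{MBL}. Theorem~\ref{thm:clt} is
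not affected.
\end{remark}

\section{Proofs of the results of Section~\ref{sec:results}}\label{sec:proofs}

\subsection{The multivariate central limit theorem}\label{sec:proof-clt}

Put $D_rf(x)=r^{(\alpha-d)/2}f(x/r)$, so that
$Y_R(i,j)=\Phi(\mathbf 1_{W_R}D_{R^j}f_i)$. Three lemmas treat, in turn, the
cumulants of order at most two, of large order, and of the orders in between.

\begin{lemma}\label{lem:second}
For every $\alpha\ge0$, the mean of $Y_R$ tends to $0$ and its covariance
matrix tends to $t\Sigma$.
\end{lemma}

\begin{proof}
Let $v_R=\mathbf 1_{W_R^c}D_{R^j}f_i$. Since $j<1$ and $f_i$ decreases
rapidly, for $p=1,2$,
\[
\|v_R\|_p^p=R^{jd+jp(\alpha-d)/2}\int_{|x|_\infty>R^{1-j}}|f_i(x)|^p\,dx
\longrightarrow0 .
\]
By \eqref{eq:campbell},
$\E\,\Phi(v_R)^2\le\|v_R\|_1^2+\|S\|_\infty\|v_R\|_2^2\to0$. It is therefore
enough to prove the lemma for the variables $\Phi(D_{R^j}f_i)$, which are
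centered because $\int f_i=0$.

Let $r=R^{j_1}\ge s=R^{j_2}$. We have
$\F[D_rf](k)=r^{(d+\alpha)/2}\F[f](rk)$, so \eqref{eq:campbell} and a change
of variables give
\begin{equation}\label{eq:exact}
\Cov[\Phi(D_rf_{i_1}),\Phi(D_sf_{i_2})]
=\Big(\frac sr\Big)^{\frac{d+\alpha}2}
\int\F[f_{i_1}](k)\,\overline{\F[f_{i_2}](sk/r)}\;r^\alpha S(k/r)\,dk .
\end{equation}
By \eqref{eq:domination}, the integrand is bounded by a constant multiple of
the integrable function $|\F[f_{i_1}](k)|\,|k|^\alpha$. If $j_1>j_2$, the
prefactor tends to $0$, and so does the covariance. If $j_1=j_2$, then $s=r$
and $r^\alpha S(k/r)\to t|k|^\alpha$ for $k\ne0$, so dominated convergence
gives the corresponding entry of $t\Sigma$.
\end{proof}

\begin{lemma}\label{lem:volume}
If $\Phi$ is Brillinger mixing, there are constants $C_m$ such that
\[
|\kappa_m(\Phi(u))|\le C_m\,|W|\,\|u\|_\infty^m,\qquad m\ge1,
\]
for every bounded measurable $u$ that vanishes outside a bounded Borel
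set~$W$.
\end{lemma}

\begin{proof}
Apply the identity \eqref{eq:generating} of the Appendix to
$\varphi=e^{zu}-1$. Since $\prod_{x\in\Phi}(1+\varphi(x))=e^{z\Phi(u)}$, it
reads, as a formal series in $z$,
\[
\sum_{m\ge1}\kappa_m(\Phi(u))\frac{z^m}{m!}
=\sum_{n\ge1}\frac1{n!}\int\prod_{l=1}^n\big(e^{zu(x_l)}-1\big)\,
\gamma^{(n)}(dx_1,\dots,dx_n).
\]
The coefficient of $z^m/m!$ in the product vanishes for $n>m$, vanishes
outside $W^n$, and has modulus at most $(n\|u\|_\infty)^m$. By
\eqref{eq:brillinger}, we may take $C_m=\sum_{n=1}^m b_n\,n^m/n!$.
\end{proof}

\begin{lemma}\label{lem:positivity}
Let $(X_n)$ be real random variables with moments of all orders, and with
bounded means and variances. Suppose that, for some $m_0\ge3$, we have
$\kappa_m(X_n)\to0$ for every $m>m_0$. Then $\kappa_m(X_n)\to0$ for every
$m\ge3$.
\end{lemma}

\begin{proof}
Suppose that $s_n=\max_{3\le m\le m_0}|\kappa_m(X_n)|^{1/m}$ does not tend
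to $0$. Pass to a subsequence with $\inf s_n>0$, and put $U_n=X_n/s_n$. The
cumulants of $U_n$ of order at most $m_0$ are bounded, and the others tend
to $0$. Along a further subsequence, $\kappa_m(U_n)\to c_m$ for all $m$, with
$\max_{3\le m\le m_0}|c_m|=1$. Hence $K(z)=\sum_m c_mz^m/m!$ is a real
polynomial of degree $\ell\ge3$. By \eqref{eq:cumulants}, $\E\,U_n^k\to\mu_k$,
where $e^{K(z)}=\sum_k\mu_kz^k/k!$ for all $z\in\mathbb C$.

Let $e_M(w)=\sum_{k\le M}w^k/k!$. For $a,b\in\mathbb C$,
\[
\lim_{M\to\infty}\lim_{n\to\infty}\E\big[e_M(aU_n)\,e_M(bU_n)\big]
=\sum_{k,l\ge0}\mu_{k+l}\frac{a^kb^l}{k!\,l!}=e^{K(a+b)} ;
\]
the double series converges absolutely because
$\sum_p|\mu_p|(|a|+|b|)^p/p!<\infty$. Now apply $|\E Q^2|\le\E[Q\overline Q]$
to $Q=e_M(zU_n/2)$, whose conjugate is $e_M(\bar zU_n/2)$. In the limit,
$|e^{K(z)}|\le e^{K(\Re z)}$, that is,
\begin{equation}\label{eq:ridge}
\Re K(z)\le K(\Re z)\qquad\text{for all }z\in\mathbb C .
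\end{equation}
The equation $c_\ell\zeta^\ell=|c_\ell|$ has $\ell\ge3$ distinct roots on the
unit circle, so it has a root $\zeta$ that is not real. Take $z=r\zeta$ in
\eqref{eq:ridge}, divide by $r^\ell/\ell!$ and let $r\to+\infty$. We obtain
$|c_\ell|\le c_\ell(\Re\zeta)^\ell<|c_\ell|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Fix $a\in\R^{I\times J}$. Then $X_R=a\cdot Y_R$ equals $\Phi(u_R)$, where
\[
u_R=\mathbf 1_{W_R}\sum_{i,j}a(i,j)\,D_{R^j}f_i,\qquad
\|u_R\|_\infty=O(R^{-\delta}),\qquad \delta=\frac{d-\alpha}2\min J>0 .
\]
By Lemma~\ref{lem:second}, $\kappa_1(X_R)\to0$ and
$\kappa_2(X_R)\to t\,a^\top\Sigma a$. By Lemma~\ref{lem:volume},
$\kappa_m(X_R)=O(R^{d-m\delta})$, which tends to $0$ for $m>d/\delta$. By
Lemma~\ref{lem:positivity}, applied along any sequence $R_n\to\infty$, we get
$\kappa_m(X_R)\to0$ for all $m\ge3$. Hence every moment of $X_R$ converges to
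that of the normal variable $\sqrt t\,a\cdot N$. Convergence of all moments to
those of a normal law implies convergence in law
\cite[Theorem~30.2 and Example~30.1]{Billingsley}. Since $a$ is arbitrary, the
Cram\'er--Wold device \cite[Theorem~29.4]{Billingsley} completes the proof.
\end{proof}

\subsection{Asymptotic properties of the estimator}\label{sec:proof-asymp}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Let $V_{R,j}=\sum_iY_R(i,j)^2$. By Lemma~\ref{lem:second}, $\E V_{R,j}$ stays
bounded as $R\to\infty$. If $\xi_j$ is the limit in law provided by the
hypothesis, the portmanteau theorem gives
\[
\limsup_{R\to\infty}\Pp(V_{R,j}\le\varepsilon^2)\le\Pp(|\xi_j|\le\varepsilon),
\]
and the right side tends to $0$ with $\varepsilon$. Hence
$\Pp(Y_R\in\mathcal O)\to1$ and $H(Y_R)=O_\Pp(1)$. The result follows
from~\eqref{eq:error}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
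As some $f_i$ is not identically zero, the variable $N(i,j)$ has positive
variance for every $j$, so $N\in\mathcal O$ almost surely. By
Theorem~\ref{thm:clt} and the continuous mapping theorem,
$\Pp(Y_R\in\mathcal O)\to1$ and $H(Y_R)$ converges in law to
$H(\sqrt t\,N)=Z$. We conclude by~\eqref{eq:error}.
\end{proof}

\subsection{Coverage of the confidence intervals}\label{sec:proof-ci}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
The variables $\sum_iN(i,j)^2$, $j\in J$, are independent. They have no atoms,
being nonzero linear combinations of independent $\chi^2$ variables. Since
some $w_j$ is nonzero, the distribution function $G$ of $Z$ is continuous.

Let $R\to\infty$ and $\beta\to\alpha$ jointly, with $\beta\ge0$. The entries
of $\Sigma_R(\beta)$ are given by the right side of \eqref{eq:exact}, with
$|k|^\beta$ in place of $r^\alpha S(k/r)$ and $\beta$ in place of $\alpha$ in
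the prefactor. Eventually $|k|^\beta\le1+|k|^{\alpha+1}$, so the argument
following \eqref{eq:exact} gives $\Sigma_R(\beta)\to\Sigma$. Thus
$H(N_{R,\beta})\to Z$ in law. As $G$ is continuous, the distribution functions
$G_{R,\beta}$ of $H(N_{R,\beta})$ converge to $G$ uniformly. At
$x=q_R(p,\beta)$ we have $G_{R,\beta}(x-)\le p\le G_{R,\beta}(x)$, whence
\[
|G(q_R(p,\beta))-p|\le\|G_{R,\beta}-G\|_\infty\longrightarrow0 .
\]

Put $q_-=q_R(\theta/2,\widehat\alpha_+)$,
$q_+=q_R(1-\theta/2,\widehat\alpha_+)$ and
$L_R=\log(R)(\alpha-\widehat\alpha)$. By Corollary~\ref{cor:law},
$\widehat\alpha_+\to\alpha$ in probability, so $G(q_-)\to\theta/2$ and
$G(q_+)\to1-\theta/2$ in probability. By the same corollary, $G(L_R)$
converges in law to a uniform variable on $[0,1]$. Finally,
\[
\{G(q_-)<G(L_R)<G(q_+)\}\subset\{q_-\le L_R\le q_+\}
\subset\{G(q_-)\le G(L_R)\le G(q_+)\}.
\]
The middle event is the coverage event. By Slutsky's lemma, the probabilities
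of the two outer events tend to $1-\theta$.
\end{proof}

\appendix
\section*{Appendix: Factorial cumulants and Brillinger mixing}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We recall the standard definitions; see~\cite{DVJ}. Suppose that the number of
points of $\Phi$ in each bounded set has moments of all orders. The factorial
moment measure $\rho^{(n)}$ is the mean measure of the $n$-tuples of distinct
points of $\Phi$. The factorial cumulant measures are defined by
\[
\gamma^{(n)}(A_1\times\dots\times A_n)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!
\prod_{B\in\pi}\rho^{(|B|)}\Big(\prod_{l\in B}A_l\Big),
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. This is the usual
formula for the coefficients of the logarithm of a power series. Expanding a
product over the points gives
$\E\prod_{x\in\Phi}(1+\varphi(x))
=1+\sum_{n\ge1}\frac1{n!}\int\varphi^{\otimes n}\,d\rho^{(n)}$, so the
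definition says that
\begin{equation}\label{eq:generating}
\log\E\prod_{x\in\Phi}(1+\varphi(x))
=\sum_{n\ge1}\frac1{n!}\int\varphi^{\otimes n}\,d\gamma^{(n)} .
\end{equation}
Here $\varphi$ is a formal series in $z$ without constant term, whose
coefficients are bounded measurable functions with bounded support. Each power
of $z$ involves finitely many terms, so no question of convergence arises.

For $n\ge2$, stationarity gives a reduced measure
$\gamma^{(n)}_{\mathrm{red}}$ on $(\R^d)^{n-1}$, with
\[
\gamma^{(n)}(A_1\times\dots\times A_n)
=\int_{A_n}\gamma^{(n)}_{\mathrm{red}}\Big(\prod_{l<n}(A_l-x)\Big)\,dx .
\]
The process is \emph{Brillinger mixing} if it has the moments assumed above
and each $\gamma^{(n)}_{\mathrm{red}}$ has finite total variation $b_n$. With
$b_1=1$, the intensity, it follows that for every bounded Borel set $W$,
\begin{equation}\label{eq:brillinger}
|\gamma^{(n)}|(W^n)\le b_n|W|,\qquad n\ge1 .
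\end{equation}

\end{document}
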